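\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Oh}{\mathcal O}
\newcommand{\km}{\kappa_{\max}}

\title[The magnetic Robin Laplacian by completing a square]
{Energy and concentration of magnetic Robin ground states by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kachmar's theorem on the planar magnetic Laplacian with a
strongly attractive Robin condition: the expansion of the ground state energy down to
the curvature term, and the concentration of the ground states where the curvature is
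largest. Completing a square in the normal variable produces the curvature term
exactly. What remains is small enough to be compared with a flat cylinder along the
whole boundary at once.
\end{abstract}
\maketitle

\section{Introduction}

Two effects correct the ground state energy of a strongly attractive Robin Laplacian:
the curvature of the boundary and an applied magnetic field. Kachmar \cite{K} computed
both corrections and located the ground states. The aim of this paper is to prove his
main theorem by an argument that separates the two effects from the start.

As in \cite{K}, $\Omega\subset\R^2$ is an interior or exterior domain whose boundary
$\Gamma$ is compact, of class $C^3$, and has finitely many components. We write $\nu$
for the outward unit normal, $\kappa$ for the curvature (positive for a disc) and $\km$
for its maximum. We put $t(x)={\rm dist}(x,\Gamma)$ and, for $x$ close to $\Gamma$, we
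let $p(x)$ be the nearest point of $\Gamma$.

\subsection{Concentration of ground states}

Let $\Ab_0(x)=(-x_2,0)$. Fix $b>0$, $\alpha<\frac12$ and $\gamma<0$. For $h>0$ set
\begin{equation}\label{eq:gse}
\mu_1(h;b,\alpha,\gamma)=\inf_{u\neq0}
\frac{\|(h\nabla-ib\Ab_0)u\|^2_{L^2(\Omega)}+h^{1+\alpha}\gamma\int_\Gamma|u|^2\,ds}
{\|u\|_{L^2(\Omega)}^2}\,,
\end{equation}
where $u$ and $(h\nabla-ib\Ab_0)u$ belong to $L^2(\Omega)$. A \emph{ground state} is an
$L^2$ normalized minimizer.

The leading term $-\gamma^2h^{2\alpha}$ and the localization near $\Gamma$ go back to
\cite{K06}. The next terms involve the small parameter
$\zeta=b\gamma^{-2}h^{1-2\alpha}$, the least integer $n\geq1$ with
\begin{equation}\label{eq:n}
(n+1)\frac{1-2\alpha}{1-\alpha}>\frac12\,,
\end{equation}
and a function $e_n(\zeta)=\frac14\zeta^2+\Oh(\zeta^4)$, whose definition is recalled in
\eqref{eq:en}. The following statement is \cite[Thm.~1.1]{K}, with explicit choices for
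the constants in its second part.

\begin{thm}\label{thm:main}
Let $b>0$, $\alpha<\frac12$ and $\gamma<0$.
\begin{enumerate}
\item As $h\to0_+$,
\[
\mu_1(h;b,\alpha,\gamma)=-\gamma^2h^{2\alpha}+\gamma\km h^{1+\alpha}+o(h^{1+\alpha})+
\begin{cases}
e_n(\zeta)\gamma^2h^{2\alpha}&\text{if }\frac13<\alpha<\frac12\,,\\[2pt]
\frac{b^2}{4\gamma^2}h^{4/3}&\text{if }\alpha=\frac13\,,\\[2pt]
0&\text{if }\alpha<\frac13\,.
\end{cases}
\]
\item Let $0<\rho<\frac12$ and $0<\eta^*<\min(\frac16,1-2\alpha)$, and put
\begin{align*}
\Omega_{\rm int}&=\{x\in\Omega~:~t(x)\geq h^{\frac{\rho}{2(1-\alpha)}}\}\,,\\
\Omega_{\rm bnd}&=\{x\in\Omega\setminus\overline\Omega_{\rm int}~:~
\km-\kappa(p(x))\geq h^{\frac{\eta^*}{2(1-\alpha)}}\}\,.
\end{align*}
For all sufficiently small $h$ and every ground state $u_h$,
\[
\int_{\Omega_{\rm bnd}}|u_h|^2\,dx\leq\exp\Big(-h^{\frac{\eta^*-1/4}{2(1-\alpha)}}\Big)\,,
\qquad
\int_{\Omega_{\rm int}}|u_h|^2\,dx\leq\exp\Big(-h^{\frac{\rho-1/2}{2(1-\alpha)}}\Big)\,.
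\]
\end{enumerate}
\end{thm}

The proof in \cite{K} follows the scheme of Helffer and Morame \cite{HM}. It cuts
$\Gamma$ into short arcs, freezes the curvature on each arc, and studies the resulting
family of oscillators in weighted spaces. The three ranges of $\alpha$ are handled
separately, and Agmon estimates are needed both before and after the lower bound. The
present proof replaces these steps by two observations.
\begin{itemize}
\item After one integration by parts, the quadratic form, shifted by its leading term,
is a sum of two squares and an explicit curvature potential; see \eqref{eq:square}. The
squares carry only the magnetic correction. We may therefore delete the curvature from
them, and a Fourier series does the rest.
\item An exponentially varying cutoff in the normal direction has a localization error
that the interior of $\Omega$ absorbs; see \eqref{eq:theta}. The lower bound then holds
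for every function, with no prior decay estimate, and a single Agmon inequality yields
both concentration bounds.
\end{itemize}
One argument covers all $\alpha<\frac12$, and the only model operator is the unweighted
oscillator on a half-line. From spectral theory we use just the min-max principle and
the spectral theorem.

\subsection{Diamagnetism}

For $\beta>0$ and $H\geq0$, let $\tilde\mu_1(\beta;H)$ be the ground state energy of the
form $\|(\nabla-iH\Ab_0)u\|_{L^2(\Omega)}^2-\beta\int_\Gamma|u|^2\,ds$. (The sign of
$\beta$ is opposite to that in \cite{K}.) Our estimates are uniform in the field, so they
also measure the diamagnetic shift.

\begin{corollary}\label{cor:dia}
If $\beta\to\infty$, $H\beta^{-2}\to0$ and $H\beta^{-4/3}\to\infty$, then
\[
\tilde\mu_1(\beta;H)-\tilde\mu_1(\beta;0)=\frac{H^2}{4\beta^2}\big(1+o(1)\big)\,.
\]
\end{corollary}

For $H=0$, the expansion $-\beta^2-\km\beta+\Oh(\beta^{2/3})$ is due to Pankrashkin
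\cite{P13}; see also \cite{EMP,HK,PP}. Among the works that followed \cite{K}, the
closest is that of Fahs \cite{F}. It derives an effective boundary operator from weighted
one-dimensional operators and a Feshbach projection, for bounded $C^\infty$ domains and
fields corresponding to $\alpha<\frac13$. The case $\alpha=\frac12$ is treated by
microlocal methods in \cite{FLRV}, and dimension three in \cite{HKR}. These papers also
describe higher eigenvalues, which we do not consider.

Several of our tools are borrowed. Turning the Robin term into a volume integral is the
classical proof of the trace inequality \cite[Sec.~1.5]{G}; Pankrashkin \cite{P20} used
it to obtain the leading term when $H=0$. A boundary layer of logarithmic width appears
in \cite{EMP}. Cutoffs whose error is charged to the piece that can afford it occur in the
Vugalter--Zhislin approach to few-body operators, see \cite{BBV}. The boundary gauge and
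the use of Agmon weights \cite{A} are standard \cite{FH,HM}, and the perturbation series
of Section~\ref{sec:1d} is the one in \cite{K}. Our contribution is to combine the
completed square with the flat magnetic comparison and this cutoff.

Throughout, $C$ is a positive constant that depends only on $\Omega$ and may change from
line to line, and $\|\cdot\|$ is the $L^2$ norm. Section~\ref{sec:1d} deals with the
half-line. Theorem~\ref{thm:main} is proved in Section~\ref{sec:2d} and
Corollary~\ref{cor:dia} in Section~\ref{sec:dia}.

\section{Analysis of an auxiliary operator}\label{sec:1d}

\subsection{The oscillator on the half-line}

For $\zeta\geq0$ and $\xi\in\R$, consider the operator
\[
\mathcal H_{\zeta,\xi}=-\frac{d^2}{d\tau^2}+1+(\zeta\tau-\xi)^2
\quad\text{in }L^2(\R_+)\,,\qquad w'(0)=-w(0)\,.
\]
Since $\|w'+w\|^2=\|w'\|^2+\|w\|^2-|w(0)|^2$, its quadratic form is
\[
q_{\zeta,\xi}(w)=\|w'+w\|^2+\|(\zeta\tau-\xi)w\|^2\,,
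\]
and
\begin{equation}\label{eq:gap}
q_{\zeta,\xi}(w)\geq\|w\|^2\quad\text{if }w(0)=0\,.
\end{equation}
Let $\lambda(\zeta,\xi)$ be the bottom of the spectrum. By \eqref{eq:gap} and the min-max
principle, no other point of the spectrum lies below $1$. Put
\[
e(\zeta)=\inf_{\xi\in\R}\lambda(\zeta,\xi)\,.
\]
The choice $w=e^{-\tau}$, $\xi=\zeta/2$ shows that
\begin{equation}\label{eq:e}
0\leq e(\zeta)\leq\tfrac14\zeta^2\,.
\end{equation}
The two-dimensional analysis uses only \eqref{eq:gap} and \eqref{eq:e}. The rest of this
section relates $e$ to the function $e_n$ of Theorem~\ref{thm:main}.

\subsection{The perturbation series}

Write $\xi=\zeta y$, so that the perturbation is $\zeta^2(\tau-y)^2$. A formal
eigenfunction $e^{-\tau}\sum_{j\geq0}\zeta^{2j}P_j(\tau)$ with $P_0=1$, and a formal
eigenvalue $\sum_{j\geq1}\zeta^{2j}m_j$, are obtained by solving
\begin{equation}\label{eq:rec}
2P_j'-P_j''=\sum_{k=1}^jm_kP_{j-k}-(\tau-y)^2P_{j-1}\,,\qquad P_j(0)=P_j'(0)=0
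\qquad(j\geq1)\,.
\end{equation}
The map $2-\frac d{d\tau}$ is a bijection on polynomials. So the equation determines a
polynomial $P_j'$, in which $m_j$ enters as the additive constant $m_j/2$, and the
condition $P_j'(0)=0$ fixes $m_j$. By induction, $P_j$ and $m_j=m_j(y)$ depend
polynomially on $y$. The first step gives $m_1(y)=(y-\frac12)^2+\frac14$. For a fixed
$A\geq1$, define
\begin{equation}\label{eq:en}
f_n(\zeta,\xi)=\sum_{j=1}^n\zeta^{2j}m_j(\xi/\zeta)\,,\qquad
e_n(\zeta)=\min_{|\xi|\leq A\zeta}f_n(\zeta,\xi)\,.
\end{equation}
In particular $e_1(\zeta)=\frac14\zeta^2$. A formal eigenvalue does not depend on the
normalization of the formal eigenfunction, so \eqref{eq:en} is the quantity of
\cite[Def.~2.5]{K}, where a particular $A\geq1$ is used.\footnote{The summation indices
in that definition are misprinted in the arXiv version. The intended polynomial is the
one in \cite[Cor.~2.4 and Rem.~2.6]{K}.}

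\begin{lem}\label{lem:en}
For all $n\geq1$ and $A\geq1$, we have $e(\zeta)=e_n(\zeta)+\Oh(\zeta^{2n+2})$ as
$\zeta\to0_+$.
\end{lem}

\begin{proof}
We first confine $y$. Suppose that $0<\zeta\leq\frac12$ and
$\lambda(\zeta,\zeta y)\leq\zeta^2$, and let $w$ be a real normalized ground state. Then
$\|w'+w\|\leq\zeta$ and $\|(\tau-y)w\|\leq1$, whence $\|\tau w\|\leq1+|y|$. As
$\int_0^\infty\tau ww'\,d\tau=-\frac12$,
\[
\Big|y-\frac12\Big|=\Big|\int_0^\infty\big(\tau w(w'+w)-(\tau-y)w^2\big)\,d\tau\Big|
\leq\zeta(1+|y|)+1\,,
\]
and so $|y|\leq4$. In view of \eqref{eq:e},
$e(\zeta)=\inf_{|y|\leq4}\lambda(\zeta,\zeta y)$.

The function $w_n=e^{-\tau}\sum_{j=0}^n\zeta^{2j}P_j$ satisfies the Robin condition.
Uniformly for $|y|\leq4$, we have $\|w_n\|^2\to\frac12$ and, by \eqref{eq:rec},
$\|(\mathcal H_{\zeta,\zeta y}-f_n(\zeta,\zeta y))w_n\|=\Oh(\zeta^{2n+2})$. Hence some
point of the spectrum lies within $\Oh(\zeta^{2n+2})$ of
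$f_n(\zeta,\zeta y)=\Oh(\zeta^2)$. It is below $1$, so it equals $\lambda(\zeta,\zeta y)$.
This proves the lemma for $A=4$.

Finally, $\zeta^{-2}f_n(\zeta,\zeta y)=(y-\frac12)^2+\frac14+\Oh(\zeta^2)$ for bounded
$y$. Thus, for any $A\geq1$ and small $\zeta$, the minimum in \eqref{eq:en} is attained at
some $y\in[0,1]$, and it has the same value as for $A=4$.
\end{proof}

\section{Analysis of the Robin Laplacian with a weak magnetic field}\label{sec:2d}

\subsection{A change of parameters}

For $\beta>1$, $0\leq\zeta\leq1$ and $H=\zeta\beta^2$, we work with the shifted form
\[
Q(u)=\int_\Omega\big(|(\nabla-iH\Ab_0)u|^2+\beta^2|u|^2\big)\,dx
-\beta\int_\Gamma|u|^2\,ds\,,\qquad\Lambda=\inf_{\|u\|=1}Q(u)\,.
\]
The expected value of $\Lambda$ and the size of the error are
\[
E=\beta^2e(\zeta)-\beta\km\,,\qquad R=\beta^{2/3}+\zeta^2\beta\log^3\beta\,.
\]
Fix $t_0>0$ such that $t_0\max|\kappa|\leq\frac12$ and $\{t(x)<t_0\}$ is a tubular
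neighborhood of $\Gamma$ in $\Omega$.

\begin{thm}\label{thm:unif}
There are constants $\beta_0,C,c>0$, depending only on $\Omega$, such that the following
holds for $\beta\geq\beta_0$ and $0\leq\zeta\leq1$.
\begin{enumerate}
\item $|\Lambda-E|\leq CR$.
\item If $u$ is a ground state of $Q$ and $d\geq20\beta^{-1}\log\beta$, then
\[
\int_{\{t(x)\geq d\}}|u|^2\,dx\leq e^{-\beta d}\,.
\]
\item If $u$ is a ground state of $Q$ and $\varepsilon\geq CR/\beta$, then
\[
\int_{\{t(x)\leq t_0/2,\ \km-\kappa(p(x))\geq\varepsilon\}}|u|^2\,dx
\leq\exp\big(-c\beta^{1/2}\varepsilon^\sigma\big)
\]
with $\sigma=\frac32$. One may take $\sigma=1$ if
\begin{equation}\label{eq:extra}
|\kappa'|^2\leq{\rm const}\cdot(\km-\kappa)\quad\text{on }\Gamma\,,
\end{equation}
which is the case, for example, when $\Gamma$ is $C^4$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:unif}]
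Take $\beta=|\gamma|h^{\alpha-1}$ and $H=b/h$. Then $\zeta=b\gamma^{-2}h^{1-2\alpha}\to0$,
the two problems have the same ground states, and $\mu_1=h^2(\Lambda-\beta^2)$. Moreover
$R/\beta=\Oh(h^{\eta_0})$ with $\eta_0=\min(\frac16,1-2\alpha)$. Item (1) becomes
\[
\mu_1=-\gamma^2h^{2\alpha}+e(\zeta)\gamma^2h^{2\alpha}+\gamma\km h^{1+\alpha}
+\Oh(h^{1+\alpha+\eta_0})\,.
\]
Condition \eqref{eq:n} says that $h^{2\alpha}\zeta^{2n+2}=o(h^{1+\alpha})$, so
Lemma~\ref{lem:en} allows us to replace $e$ by $e_n$. If $\alpha\leq\frac13$, then $n=1$
and $e_1(\zeta)\gamma^2h^{2\alpha}=\frac{b^2}{4\gamma^2}h^{2-2\alpha}$, which is
$o(h^{1+\alpha})$ when $\alpha<\frac13$. This gives the three expansions.

Next put $r=2(1-\alpha)>1$, $d=h^{\rho/r}$ and $\varepsilon=h^{\eta^*/r}$. Since
$\beta=|\gamma|h^{-r/2}$,
\[
\beta d=\Big(|\gamma|\,h^{-\frac{r^2-1}{2r}}\Big)h^{\frac{\rho-1/2}r}\,,\qquad
c\beta^{1/2}\varepsilon^{3/2}
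=\Big(c|\gamma|^{1/2}h^{-\frac{r^2-1-2\eta^*}{4r}}\Big)h^{\frac{\eta^*-1/4}r}\,.
\]
Both brackets tend to infinity, because $r^2-1>2(1-2\alpha)>2\eta^*$. For small $h$ we
also have $20\beta^{-1}\log\beta\leq d\leq t_0/2$ and, as $\eta^*/r<\eta_0$,
$\varepsilon\geq CR/\beta$. Items (2) and (3), with $\sigma=\frac32$, now give the bounds
on $\Omega_{\rm int}$ and $\Omega_{\rm bnd}$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:unif} plays the role of the intermediate result \cite[Thm.~3.1]{K}, whose
semiclassical parameter is $\beta^{-2}$. With Lemma~\ref{lem:en}, it contains the energy
expansions and the interior bound stated there. The tangential bound is printed there in
the form $C\exp(-\beta^{1/2}\varepsilon)$. Its proof uses a weight with a small prefactor,
and it uses \eqref{eq:extra}, which can fail on a $C^3$ curve (take
$\kappa=\km-|s|^{3/2}$ near $s=0$). That argument therefore corresponds to our case
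$\sigma=1$. We do not claim $c=1$, nor $\sigma=1$ without \eqref{eq:extra}; neither is
needed for \cite[Thm.~1.1]{K}.
\end{rem}

We turn to the proof of Theorem~\ref{thm:unif}. From now on $\beta$ is large, depending
only on $\Omega$, and
\[
\delta=5\beta^{-1}\log\beta<t_0/2\,.
\]
By \eqref{eq:e} and the definition of $R$,
\begin{equation}\label{eq:errors}
\beta\delta+H^2\delta^3+\delta\beta^2e(\zeta)\leq CR\,,\qquad
1\leq R\leq2\beta\log^3\beta\,.
\end{equation}

\subsection{Boundary coordinates}

Parametrize a component of $\Gamma$, of length $\ell$, by arc length $s\mapsto M(s)$,
with $\Omega$ on the left. In the coordinates $x=M(s)-t\nu(s)$, $0\leq t<t_0$, the metric
is $a^2ds^2+dt^2$ and the area form is $a\,ds\wedge dt$, where $a=1-t\kappa(s)$. The
one-forms $\Ab_0\cdot dx$ and $-(t-\frac12\kappa t^2)\,ds$ both have the area form as
differential. Their difference is therefore exact on the strip $\R\times[0,t_0)$, equal
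to $d\varphi$ say, and $\varphi(s+\ell,t)-\varphi(s,t)$ is constant. To a function $u$ we
associate
\[
v(s,t)=e^{-iH\varphi(s,t)}\,u\big(M(s)-t\nu(s)\big)\,,
\]
which is $\ell$-periodic in $s$ up to a constant phase. Below, double integrals run over
one period and are summed over the components of $\Gamma$. We write
$\|v\|^2=\iint|v|^2\,dsdt$ and introduce the flat form
\[
F(v)=\iint\Big(|\partial_tv+\beta v|^2+|(\partial_s+iHt)v|^2\Big)\,dsdt\,.
\]

\begin{lem}\label{lem:flat}
Let $u$ belong to the form domain and vanish for $t(x)\geq\delta$. Then
$\big|\|v\|^2-\|u\|^2\big|\leq C\delta\|u\|^2$, and
\begin{gather}
\Big|Q(u)+\beta\int_\Omega\kappa(p(x))|u|^2\,dx-F(v)\Big|
\leq C\delta F(v)+CR\|u\|^2\,,\label{eq:compare}\\
F(v)\geq\beta^2e(\zeta)\|v\|^2\,.\label{eq:fourier}
\end{gather}
\end{lem}

\begin{proof}
The first claim holds because $|a-1|\leq C\delta$ on the support of $v$. In the
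definition of $Q$, write the boundary term as
\[
-\beta|v(s,0)|^2=\beta\int_0^\delta\partial_t\big(a|v|^2\big)\,dt
=\int_0^\delta\Big(2\beta a\,{\rm Re}(\bar v\,\partial_tv)-\beta\kappa|v|^2\Big)\,dt\,.
\]
This completes a square and gives the identity
\begin{equation}\label{eq:square}
Q(u)=\iint\Big(a\,|\partial_tv+\beta v|^2
+a^{-1}\big|\big(\partial_s+iHt-\tfrac i2H\kappa t^2\big)v\big|^2
-\beta\kappa|v|^2\Big)\,dsdt\,.
\end{equation}
Put $Y=(\partial_s+iHt)v$ and $Z=-\frac i2H\kappa t^2v$. From
$2|YZ|\leq\delta|Y|^2+\delta^{-1}|Z|^2$ we get
\[
\big|a^{-1}|Y+Z|^2-|Y|^2\big|\leq C\delta|Y|^2+CH^2\delta^3|v|^2\,.
\]
Removing the factor $a$ from the first term of \eqref{eq:square} costs at most
$C\delta F(v)$, and inserting it in the last term costs at most $C\beta\delta\|v\|^2$.
With \eqref{eq:errors}, this proves \eqref{eq:compare}.

For \eqref{eq:fourier}, expand $v=\sum_\xi e^{-i\beta\xi s}w_\xi(\beta t)$ on each
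component, where $\beta\xi$ runs over a translate of $\frac{2\pi}\ell\mathbb Z$ and
$w_\xi$ is extended by zero to $\R_+$. By Parseval's formula, the component contributes
$\ell\beta\sum_\xi q_{\zeta,\xi}(w_\xi)$ to $F(v)$ and
$\ell\beta^{-1}\sum_\xi\|w_\xi\|^2$ to $\|v\|^2$.
\end{proof}

\subsection{Localization near the boundary}

For a real, bounded, Lipschitz function $f$, the product rule gives
\begin{equation}\label{eq:ims}
Q(fu)={\rm Re}\,Q(u,f^2u)+\int_\Omega|\nabla f|^2|u|^2\,dx\,.
\end{equation}
We apply it to the two functions
\[
\chi_1=\cos\theta(t)\,,\qquad\chi_2=\sin\theta(t)\,,\qquad
\theta(t)=\min\Big(\frac\pi2,\frac1\beta\sinh\frac{\beta t}4\Big)\,.
\]
Note that $\chi_2=0$ for $t=0$ and $\chi_1=0$ for $t\geq\delta$. Since
$16\theta'^2\leq1+\beta^2\theta^2$ and $\theta\leq\frac\pi2\sin\theta$,
\begin{equation}\label{eq:theta}
\chi_1'^2+\chi_2'^2=\theta'^2\leq1+\tfrac16\beta^2\chi_2^2\,.
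\end{equation}
As $\chi_2u$ vanishes on $\Gamma$, we have $Q(\chi_2u)\geq\beta^2\|\chi_2u\|^2$. Adding
\eqref{eq:ims} for $f=\chi_1$ and $f=\chi_2$, we obtain
\begin{equation}\label{eq:loc}
Q(u)\geq Q(\chi_1u)+\tfrac56\beta^2\|\chi_2u\|^2-\|u\|^2\,.
\end{equation}
The same computation on the half-line, with $\tilde\chi_j(\tau)=\chi_j(\tau/\beta)$ and
\eqref{eq:gap}, gives
\begin{equation}\label{eq:loc1}
q_{\zeta,\xi}(w)\geq q_{\zeta,\xi}(\tilde\chi_1w)+\tfrac56\|\tilde\chi_2w\|^2
-\beta^{-2}\|w\|^2\,.
\end{equation}

\subsection{Upper bound for the ground state energy}

\begin{proposition}\label{prop:ub}
We have $\Lambda\leq E+CR$.
\end{proposition}

\begin{proof}
Choose $\xi$ and $w\neq0$ with $q_{\zeta,\xi}(w)\leq(e(\zeta)+\beta^{-2})\|w\|^2$, and put
$\tilde w=\tilde\chi_1w$. By \eqref{eq:loc1},
\[
q_{\zeta,\xi}(\tilde w)+\tfrac56\|\tilde\chi_2w\|^2
\leq\big(e(\zeta)+2\beta^{-2}\big)\big(\|\tilde w\|^2+\|\tilde\chi_2w\|^2\big)\,.
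\]
Since $e(\zeta)+2\beta^{-2}<\frac56$, it follows that $\tilde w\neq0$ and
$q_{\zeta,\xi}(\tilde w)\leq(e(\zeta)+2\beta^{-2})\|\tilde w\|^2$.

Place $s=0$ at a point where $\kappa=\km$, and fix a real nonzero
$g\in C_c^\infty(-1,1)$. Let $u$ be the function, supported near that point, which
corresponds to
\[
v(s,t)=g(\beta^{1/3}s)\,e^{-i\beta\xi s}\,\tilde w(\beta t)\,,\qquad|s|\leq\ell/2\,.
\]
Because $g$ is real,
\[
\frac{F(v)}{\|v\|^2}=\beta^2\frac{q_{\zeta,\xi}(\tilde w)}{\|\tilde w\|^2}
+\beta^{2/3}\frac{\|g'\|^2}{\|g\|^2}\leq\beta^2e(\zeta)+C\beta^{2/3}\,.
\]
On the support of $v$ we have $t\leq\delta$ and $\kappa\geq\km-C\beta^{-1/3}$.
Lemma~\ref{lem:flat} and \eqref{eq:errors} now give $Q(u)\leq(E+CR)\|u\|^2$.
\end{proof}

\subsection{Lower bound for the ground state energy}

Fix a real $\psi\in C_c^\infty([0,t_0))$ equal to $1$ on $[0,t_0/2]$, and define on
$\Omega$ the nonnegative functions
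\[
\phi(x)=\psi(t(x))^2\big(\km-\kappa(p(x))\big)\,,\qquad
W=\beta\phi\,\chi_1^2+\tfrac12\beta^2\chi_2^2\,,
\]
with $\phi=0$ where $t(x)\geq t_0$.

\begin{proposition}\label{prop:lb}
Every $u$ in the form domain satisfies $Q(u)\geq\int_\Omega(E-CR+W)|u|^2\,dx$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:flat}, applied to $\chi_1u$, and \eqref{eq:errors} give
\[
Q(\chi_1u)\geq\int_\Omega\big(\beta^2e(\zeta)-\beta\kappa(p(x))-CR\big)|\chi_1u|^2\,dx
=\int_\Omega(E+\beta\phi-CR)|\chi_1u|^2\,dx\,.
\]
Insert this in \eqref{eq:loc}, and note that $\frac56\beta^2\geq E+\frac12\beta^2$ since
$e(\zeta)\leq\frac14$.
\end{proof}

As $W\geq0$, Propositions~\ref{prop:ub} and \ref{prop:lb} prove item (1) of
Theorem~\ref{thm:unif}.

\subsection{Concentration of ground states}

\begin{proof}[Proof of items (2) and (3) of Theorem~\ref{thm:unif}]
Let $u$ be a ground state and let $\Phi\geq0$ be bounded and Lipschitz. We have
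$Q(u,e^{2\Phi}u)=\Lambda\|e^\Phi u\|^2$. So \eqref{eq:ims} with $f=e^\Phi$ and the two
propositions give, for some $C_1>0$ depending only on $\Omega$,
\[
\int_\Omega\big(W-|\nabla\Phi|^2-C_1R\big)e^{2\Phi}|u|^2\,dx\leq0\,.
\]
On $\{\Phi=0\}$ we have $\nabla\Phi=0$ almost everywhere, so this set contributes at least
$-C_1R$. Consequently,
\begin{equation}\label{eq:agmon}
W-|\nabla\Phi|^2\geq2C_1R\ \text{ a.e. on }\{\Phi>0\}\quad\Longrightarrow\quad
\int_{\{\Phi>0\}}e^{2\Phi}|u|^2\,dx\leq1\,.
\end{equation}

For item (2), take $\Phi=\frac23\beta\big(\min(t(x),d)-\delta\big)_+$. Where $\Phi>0$ we
have $W=\frac12\beta^2$, hence $W-|\nabla\Phi|^2\geq\frac1{18}\beta^2\geq2C_1R$. Where
$t(x)\geq d$ we have $2\Phi\geq\beta d$, because $d\geq4\delta$. Now apply
\eqref{eq:agmon}.

For item (3), observe that $|\nabla\phi|^2\leq C\psi^2(\km-\kappa+|\kappa'|^2)$. Thus there
is $K>0$ such that $|\nabla\phi|^2\leq K$ in general, and $|\nabla\phi|^2\leq K\phi$ under
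\eqref{eq:extra}. In both cases $|\nabla\phi|^2\leq K\phi^{3-2\sigma}$ where $\phi>0$. Take
\[
\Phi=c\beta^{1/2}\varepsilon^{\sigma-1}\big(\phi-\tfrac\varepsilon2\big)_+\,,\qquad
c=\frac1{2\sqrt K}\,.
\]
Where $\Phi>0$ we have $\varepsilon<2\phi$, hence
$|\nabla\Phi|^2\leq2c^2K\beta\phi=\frac12\beta\phi$. Also $W\geq\beta\phi$, since $\phi$ is
bounded and $\beta$ is large. So $W-|\nabla\Phi|^2\geq\frac14\beta\varepsilon\geq2C_1R$ on
$\{\Phi>0\}$, provided that $\varepsilon\geq8C_1R/\beta$. Where $\phi\geq\varepsilon$ we
have $2\Phi\geq c\beta^{1/2}\varepsilon^\sigma$, and \eqref{eq:agmon} ends the proof.
\end{proof}

\section{Analysis of diamagnetism}\label{sec:dia}

\begin{proof}[Proof of Corollary~\ref{cor:dia}]
Since $\tilde\mu_1(\beta;H)=\Lambda-\beta^2$, item (1) of Theorem~\ref{thm:unif} reads
\begin{equation}\label{eq:dia}
\tilde\mu_1(\beta;H)=-\beta^2+\beta^2e(H\beta^{-2})-\km\beta
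+\Oh\big(\beta^{2/3}+H^2\beta^{-3}\log^3\beta\big)\,,
\end{equation}
uniformly for $0\leq H\leq\beta^2$. Subtract the same formula for $H=0$, and use
$e(\zeta)=\frac14\zeta^2+\Oh(\zeta^4)$ from Lemma~\ref{lem:en}. Under the assumptions on
$H$, all the errors are $o(H^2\beta^{-2})$.
\end{proof}

When $H$ is of order $\beta^{1/(1-\alpha)}$ with $\alpha<\frac12$, formula \eqref{eq:dia}
and Lemma~\ref{lem:en} also give items (3)--(5) of \cite[Thm.~1.3]{K}.

\end{document}
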